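\documentclass[oneside]{amsart}
\usepackage{enumerate,amssymb}
\usepackage{mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thms}{Theorem}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\pack}{\mathscr P}
\newcommand{\del}{\delta}
\newcommand{\subs}{\subseteq}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\pdim}{\dim_{\mathsf{P}}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\lip}{lip}
\newenvironment{enum}{\begin{enumerate}[\rm(i)]}{\end{enumerate}}

\begin{document}
\title[Little Lipschitz maps onto cubes]
{An elementary construction of\\ little Lipschitz maps onto cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A map between metric spaces is \emph{little Lipschitz} if its lower scaled
oscillation is finite everywhere. Mal\'y and Zindulka proved that every
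analytic metric space of packing dimension greater than $n$ admits a little
Lipschitz map onto $[0,1]^n$. We give a short proof that starts from the
definitions. The map is a sum of bump functions on nested balls. No ultrametric
subset, Frostman measure, Peano curve or extension theorem is needed.

In a separate closing remark we show, with the help of some classical results,
that positive $n$-dimensional packing measure is already sufficient.
This answers a question of the same authors.
\end{abstract}

\maketitle

\section{Introduction}

A map $f$ from a metric space $X$ to another metric space is
\emph{little Lipschitz} if its \emph{lower scaled oscillation}
$$
  \lip f(x)=\liminf_{r\to0}\frac{\diam f(B(x,r))}{r}
$$
is finite at each $x\in X$. See~\cite{BC} for the differentiability of such
maps and~\cite{HPZZ} for their effect on measures and dimensions.

Keleti, M\'ath\'e and Zindulka~\cite{KMZ} showed that an analytic metric space
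of Hausdorff dimension above $n$ has $[0,1]^n$ as a Lipschitz image; Balka and
Keleti~\cite{BK} treat other targets. The subject of this note is the
counterpart for the packing dimension $\pdim$, due to Mal\'y and
Zindulka~\cite[Theorem 5.3]{MZ}.

\begin{thms}
Every analytic metric space $X$ with $\pdim X>n$ admits a little Lipschitz
surjection $f:X\to[0,1]^n$.
\end{thms}

The proof in~\cite{MZ} combines
\begin{itemize}
\item a Frostman lemma, derived from the Joyce--Preiss theorem~\cite{JP}
and density inequalities for packing measures~\cite{Edgar},
\item the theorem of Mendel and Naor~\cite{MN} on large ultrametric subsets,
\item a monotone order on such a subset, which yields a map onto an interval,
followed by a H\"older Peano curve,
\item an extension theorem for little Lipschitz functions.
\end{itemize}
Mendel~\cite{Mendel} has recently found a short proof of the ultrametric
skeleton theorem, which lightens the second item and leaves the others in place.

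We use none of the four. The point is that $\lip f(x)$ can be bounded by
looking at one sequence of radii, however sparse. Suppose that we have decided
to send a certain ball into a dyadic cube $Q$. The dimension hypothesis provides
$2^{kn}$ points in the ball that are more than $2^{-k}$ apart, for some very
large~$k$. This is enough to give each dyadic subcube of $Q$ of side $2^{-k}$
its own ball of radius comparable to $2^{-k}$, and we repeat the step in the
new balls. The intermediate scales need no control at all.

The tools are familiar. Counting separated points is Tricot's
comparison of packing and box dimensions~\cite{Tricot}. Discarding the
negligible open sets is a standard device, see for instance~\cite{FH}, and
compact sets are built from successive packings in~\cite{JP}. Surjections
defined by repeated modification on nested balls or cubes appear in the work of
Kaufman~\cite{Kaufman}, Haj{\l}asz and Tyson~\cite{HT}, and Wildrick and
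Z\"urcher~\cite{WZ}; Lemma~\ref{glue} is a version of their scheme. What we add
is that matching the radii of the balls to the sides of the cubes makes the
resulting map little Lipschitz.

Sections~\ref{sec:pack}--\ref{sec:main} contain the whole proof and quote no
results. Section~\ref{sec:rem} is not needed for it. There we use
Lemma~\ref{glue} once more, to settle the critical case left open
in~\cite[Question 7.4]{MZ}.

\medskip

Throughout, $n$ is a fixed positive integer and $d$ denotes the metric of the
space at hand. A metric space is \emph{analytic} if some complete separable
metric space maps onto it continuously. Balls $B=B(x,r)$ are closed and come
with a specified center and a positive radius, and $\lambda B=B(x,\lambda r)$.
Dyadic cubes are closed. Trees are rooted, and each node has finitely many
children, possibly none.

\section{Packing measures and separated sets}\label{sec:pack}

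In this section we turn the dimension hypothesis into a supply of separated
points. Our conventions are those of~\cite{MZ}. A \emph{packing} of $E\subs X$
is a family of balls $B(x_i,r_i)$ with $x_i\in E$ and $d(x_i,x_j)>r_i$ for
$i\neq j$. Let $\pack^s_\del(E)$ be the supremum of $\sum_i r_i^s$ over the
packings of $E$ with radii at most $\del$, let
$\pack^s_0(E)=\inf_{\del>0}\pack^s_\del(E)$, and put
$$
  \pack^s(E)=\inf\Bigl\{\sum_{k=1}^\infty\pack^s_0(E_k):
  E\subs\bigcup_{k=1}^\infty E_k\Bigr\},
  \qquad
  \pdim E=\inf\{s>0:\pack^s(E)=0\}.
$$
By its definition, $\pack^s$ is an outer measure and $\pack^s\leq\pack^s_\del$.

\begin{defn}
A set is \emph{rich} if, for infinitely many positive integers $k$, it contains
$2^{kn}$ points whose mutual distances exceed $2^{-k}$.
\end{defn}

\begin{lem}\label{rich}
If $X$ is analytic and $\pdim X>n$, then there are a nonempty complete metric
space $Z$ and a continuous map $\pi:Z\to X$ such that $\pi(U)$ is rich for every
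nonempty open set $U\subs Z$.
\end{lem}

\begin{proof}
Fix $s$ with $n<s<\pdim X$, so that $\pack^s(X)>0$. Suppose that $E\subs X$ is
not rich. For all large $k$, every packing of $E$ has fewer than $2^{kn}$ balls
with radii in $(2^{-k},2^{1-k}]$, because their centers are more than $2^{-k}$
apart. So for large $m$
$$
  \pack^s(E)\leq\pack^s_{2^{-m}}(E)\leq\sum_{k>m}2^{kn}2^{(1-k)s},
$$
and the last sum tends to $0$ as $m\to\infty$. Thus every set of positive
measure $\pack^s$ is rich.

Let $\pi:P\to X$ be a continuous surjection from a complete separable metric
space. Let $W$ be the union of all open sets $V\subs P$ with
$\pack^s(\pi(V))=0$. Countably many of them cover $W$, so $\pack^s(\pi(W))=0$.
Hence the closed set $Z=P\setminus W$ is nonempty. If an open set $V\subs P$
meets $Z$, then
$$
  0<\pack^s(\pi(V))\leq\pack^s(\pi(V\cap Z))+\pack^s(\pi(W))
  =\pack^s(\pi(V\cap Z)),
$$
so $\pi(V\cap Z)$ is rich.
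\end{proof}

\section{Sending nested balls into nested convex sets}\label{sec:glue}

The next lemma produces a map on the whole of $X$, so there will be nothing
to extend.

\begin{lem}\label{glue}
To each node $t$ of a tree assign a ball $D_t$ in a metric space $X$, a
concentric ball $D_t^+$ of strictly larger radius, and a nonempty compact convex
set $C_t\subs[0,1]^n$. Assume that
\begin{enumerate}[\rm(a)]
\item the balls $D_u^+$, where $u$ runs over the children of $t$, are pairwise
disjoint and contained in $D_t$,
\item $C_u\subs C_t$ if $u$ is a child of $t$, and $\diam C_t\to0$ along every
infinite branch.
\end{enumerate}
Then there is $f:X\to[0,1]^n$ such that $f(D_t)\subs C_t$ for all $t$, and $f$
is Lipschitz near every point that lies in only finitely many of the balls $D_t$.
\end{lem}

\begin{proof}
Let $T_j$ be the finite set of nodes of level $j$, and write $u'$ for the parent
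of~$u$. By (a), the balls $D_u^+$, $u\in T_j$, are pairwise disjoint.
Pick $a_t\in C_t$ and a Lipschitz function $\varphi_t:X\to[0,1]$ that equals $1$
on $D_t$ and $0$ off $D_t^+$, say a piecewise linear function of the distance to
the center. Let $f_0$ be the constant $a_{\mathrm{root}}$ and define Lipschitz maps
$$
  f_j=f_{j-1}+\sum_{u\in T_j}\varphi_u\cdot(a_u-a_{u'}).
$$
By induction on $j\geq1$, for each $u\in T_j$ we have $f_{j-1}=a_{u'}$ on
$D_u^+\subs D_{u'}$, and so
\begin{equation}\label{step}
  f_j=(1-\varphi_u)a_{u'}+\varphi_ua_u\in C_{u'}\ \text{ on $D_u^+$},
  \qquad f_j=a_u\ \text{ on $D_u$}.
\end{equation}
Off these balls $f_j=f_{j-1}$. In particular $f_j$ takes values in $[0,1]^n$.
Moreover,
\begin{equation}\label{stay}
  f_j(D_t)\subs C_t\quad\text{for $t\in T_i$ and $j\geq i$}.
\end{equation}
Indeed, $f_i=a_t$ on $D_t$. A later ball $D_u^+$ meets $D_t$ only if $u$ is a
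descendant of $t$, and then the new values \eqref{step} lie in $C_{u'}\subs C_t$.

If $x$ lies in infinitely many balls $D_t$, their nodes form an infinite branch,
and $f_j(x)$ converges by \eqref{stay} and (b). Otherwise $x$ belongs, for some
$j$, to the open set $X\setminus\bigcup_{t\in T_j}D_t$, on which
$f_j=f_{j+1}=\cdots$. So $f=\lim f_j$ exists everywhere and is Lipschitz near
the points of the second kind. Finally, \eqref{stay} gives $f(D_t)\subs C_t$.
\end{proof}

\section{Mapping onto the cube}\label{sec:main}

We now prove the theorem of Mal\'y and Zindulka.

\begin{thm}\label{main}
Every analytic metric space $X$ with $\pdim X>n$ admits a little Lipschitz
surjection $f:X\to[0,1]^n$.
\end{thm}

\begin{proof}
Take $\pi:Z\to X$ from Lemma~\ref{rich}. We build a tree whose nodes are dyadic
cubes $Q\subs[0,1]^n$, each with a point $z_Q\in Z$. Let $r_Q$ be one sixth of
the side of $Q$, and put $B_Q=B(\pi(z_Q),r_Q)$. For every node $Q$ we require that
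\begin{enum}
\item the children of $Q$ are smaller dyadic cubes whose union is $Q$,
\item the balls $3B_R$ of the children $R$ are pairwise disjoint and lie in $B_Q$,
\item $d(z_R,z_Q)\leq r_Q$ for every child $R$.
\end{enum}

The root is $[0,1]^n$, with any point of $Z$. Given $Q$ and $z_Q$, choose an open
set $U$ with $z_Q\in U\subs B(z_Q,r_Q)$ and $\pi(U)\subs\frac12B_Q$. Since
$\pi(U)$ is rich, there are $k$ with $2^{-k}\leq r_Q$ and $2^{kn}$ points of $U$
whose images are more than $2^{-k}$ apart. Let the children of $Q$ be its dyadic
subcubes $R$ of side $2^{-k}$. There are at most $2^{kn}$ of them, so each can be
given a different one of these points as $z_R$. Then (i) and (iii) hold, and so
does (ii), because $3r_R=\frac12\cdot2^{-k}\leq\frac12r_Q$.

Apply Lemma~\ref{glue} with $D_Q=2B_Q$, $D_Q^+=3B_Q$ and $C_Q=Q$. It gives
$f:X\to[0,1]^n$ with $f(2B_Q)\subs Q$ for every node $Q$.

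\emph{The map $f$ is little Lipschitz.} If $x$ lies in only finitely many balls
$2B_Q$, then $f$ is Lipschitz near $x$. Otherwise, by (ii), $x\in B_Q$ for nodes
$Q$ with arbitrarily small $r_Q$. For these nodes $B(x,r_Q)\subs2B_Q$, whence
$$
  \diam f(B(x,r_Q))\leq\diam Q=6\sqrt n\,r_Q.
$$
Thus $\lip f(x)\leq6\sqrt n$.

\emph{The map $f$ is onto.} Let $y\in[0,1]^n$. By (i) there is an infinite branch
$Q_0\supseteq Q_1\supseteq\cdots$ of cubes containing $y$, and
$r_{Q_j}\leq2^{-j}$. By (iii) the points $z_{Q_j}$ form a Cauchy sequence, so
they converge to some $z\in Z$. The balls $B_{Q_j}$ are closed and decreasing,
and their centers converge to $x=\pi(z)$. Hence $x$ lies in all of them, and
$f(x)\in\bigcap_jQ_j=\{y\}$.
\end{proof}

\section{Remarks}\label{sec:rem}

\subsection*{Scope of the argument}

The theorems of~\cite{MZ} on ultrametric subsets and on extensions are of
interest in themselves. We have bypassed them and have not reproved them. Nor
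does our argument give the Lipschitz theorem of~\cite{KMZ}, since the Lipschitz
constants of the maps $f_j$ may grow without bound.

\subsection*{The critical case}

By~\cite[Proposition 7.3]{MZ}, an analytic space that has a little Lipschitz
map onto $[0,1]^n$ satisfies $\pack^n(X)>0$. Question 7.4 there asks whether the
converse can fail for a compact space. It cannot.

\begin{thm}\label{critical}
Every analytic metric space $X$ with $\pack^n(X)>0$ admits a little Lipschitz
surjection $f:X\to[0,1]^n$.
\end{thm}

For this stronger statement we do return to a measure and a Peano curve, as
in~\cite{KMZ,MZ}. We use the following known facts.
\begin{enumerate}[\rm(A)]
\item If $X$ is analytic and $\pack^n(X)>0$, then $0<\pack^n(F)<\infty$ for
some compact $F\subs X$ \cite{JP}.
\item If $\mu$ is a finite Borel measure on a separable metric space,
$\Theta(x)=\liminf_{r\to0}r^{-n}\mu B(x,r)$, and $E$ is a nonempty Borel set, then
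$$
  2^{-n}\pack^n(E)\inf_E\Theta\leq\mu(E)\leq\pack^n(E)\sup_E\Theta,
$$
the second inequality provided that the product is not $0\cdot\infty$
\cite[Theorems 5.9 and 5.29]{Edgar}; we use the form given
in~\cite[Theorem 2.4]{MZ}.
\item In a separable metric space, any family of balls with bounded radii has a
countable disjoint subfamily whose fivefold enlargements cover the union of the
family \cite[Theorem 1.2]{Heinonen}.
\item There is a $\frac1n$-H\"older surjection $\gamma:[0,1]\to[0,1]^n$
\cite{Milne}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{critical}]
Take $F$ from (A), and put $\mu(E)=\pack^n(E\cap F)$ and $m=\mu(X)$. Applying (B)
to the subsets of $F$ where $\Theta\leq\frac12$ and where $\Theta\geq2^{n+1}$
shows that both are null. Let $M=4\cdot60^n$. Call $B=B(x,r)$ \emph{good} if
$x\in F$, the spheres of radii $r$ and $2r$ about $x$ are $\mu$-null, and
$$
  \mu(15B)\leq M\min\{r^n,\mu(B)\}.
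$$
Almost every $x$ is the center of arbitrarily small good balls: take a small $R$
with $\mu B(x,R)\leq2^{n+1}R^n$, take $r\in[R/30,R/15]$ outside a countable set,
and use $\mu B(x,r)\geq r^n/2$. Fix a bounded open set $G_0\supseteq F$.

\begin{claim}
There are good balls $B_i=B(x_i,r_i)$ and radii $\rho_i\in(2r_i,3r_i)$, $i\geq1$,
with the indices divided into consecutive finite blocks $J_1,J_2,\dots$, that
have the following properties. Put $D_i=2B_i$, $D_i^+=B(x_i,\rho_i)$,
$A_i=\{y:2r_i\leq d(x_i,y)\leq\rho_i\}$ and
$$
  G_j=\bigcup_{i\in J_j}\{y:d(x_i,y)<r_i\}\setminus\bigcup_{i\in J_j}A_i.
$$
Then
\begin{enum}
\item $D_k^+\subs D_i$ or $D_k^+\cap D_i^+=\emptyset$ whenever $i<k$,
\item $r_i<1/j$ and $3B_i\subs G_{j-1}$ for $i\in J_j$,
\item $\mu(G_j)>m/2$.
\end{enum}
\end{claim}

\begin{proof}
Suppose that the blocks before $J_j$ have been built. By (ii) the open sets
$G_0,\dots,G_{j-1}$ decrease, so $G_{j-1}$ misses all the earlier shells $A_i$.
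We fill $J_j$ in batches, setting provisionally $\rho_i=2r_i$ for $i\in J_j$.
Let $W$ be $G_{j-1}$ minus the balls $B_i$ placed in $J_j$ so far. The provisional
shells are null. Hence almost every $x\in W$ is the center of a good ball
$B=B(x,r)$ such that $r<1/j$, $3B\subs W$, and for every index $i$ already used
\begin{equation}\label{side}
  d(x_i,x)+3r<2r_i\quad\text{or}\quad d(x_i,x)-3r>\rho_i.
\end{equation}
By (C) applied to the balls $3B$, we can select countably many such $B$, with
the balls $3B$ disjoint, so that $\mu(W)\leq\sum\mu(15B)\leq M\sum\mu(B)$.
The next batch consists of finitely many of them, of total measure at least
$\mu(W)/(2M)$.

Each batch multiplies $\mu(W)$ by at most $1-1/(2M)$. Since $\mu(G_{j-1})>m/2$,
after finitely many batches the balls of $J_j$ cover a set of measure greater
than $m/2$. Now increase the radii $\rho_i$, $i\in J_j$, so slightly that the
finitely many inequalities \eqref{side} persist and (iii) holds. Property (i)
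follows from disjointness within a batch and from \eqref{side} between batches.
\end{proof}

Add a root $0$, with a ball $D_0\supseteq G_0$ and $D_0^+=2D_0$. Let the parent
of $k\geq1$ be the largest $i<k$ with $D_k^+\subs D_i$. By (i), condition (a) of
Lemma~\ref{glue} holds. If $j\geq1$ and $k\in J_{j+1}$, then $x_k\in B_i$ for
some $i\in J_j$, so by (i) the parent of $k$ is in $J_j\cup J_{j+1}$. Thus every
node has finitely many children.

Let $K=\bigcap_jG_j$, so that $\mu(K)\geq m/2$. A point that lies in infinitely
many $D_i$ belongs to $K$ by (ii), and a point of $K$ lies in infinitely many
$B_i$. Consequently $K\cap D_t$ is the disjoint union of the sets $K\cap D_u$
over the children $u$ of $t$. We can therefore choose closed intervals $I_t$ of
length $\mu(K\cap D_t)/\mu(K)$, starting with $I_0=[0,1]$ and placing the
intervals of the children of $t$ side by side in $I_t$. For $t\geq1$ the length
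of $I_t$ is at most $2Mr_t^n/m$. By (D), the convex hull $C_t$ of $\gamma(I_t)$
satisfies $\diam C_t\leq Lr_t$, with $L$ independent of $t$. So (b) holds too,
and Lemma~\ref{glue} gives $f:X\to[0,1]^n$ with $f(D_t)\subs C_t$.

The map $f$ is locally Lipschitz off $K$. If $x\in K$, then
$B(x,r_i)\subs D_i$ for infinitely many $i$, so $\lip f(x)\leq L$. Finally, let
$\tau\in[0,1]$. A nondegenerate $I_t$ is covered by the nondegenerate intervals
of its children, so there is an infinite branch along which $\tau\in I_t$. The
nonempty compact sets $F\cap D_t$ along this branch have a common point $x$.
Both $f(x)$ and $\gamma(\tau)$ lie in every $C_t$ of the branch, so
$f(x)=\gamma(\tau)$. Hence $f$ is onto.
\end{proof}

\end{document}
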